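# Cumulants of All Orders for the LMMSE Output SNR on Correlated MIMO Channels: Sharp Bounds at Every Dimension and Noise Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Signal-to-Noise Ratio (SNR) at the output of the Linear Minimum Mean-Square Error receiver on a receive-correlated Rayleigh channel. Kammoun, Kharouf, Hachem and Najim obtained its first three asymptotic moments for proportional dimensions, bounded correlations and powers, and a fixed noise level. We remove these assumptions and treat every order. The $r$-th cumulant equals its deterministic equivalent up to a relative error $Cr^2\varepsilon$ whenever $r^2\varepsilon\le c$. Here $c$ and $C$ are absolute constants, and $\varepsilon$ is an explicit parameter which is $\mathcal O(1/K)$ in the classical regime with $K$ interferers. The order $r^2\varepsilon$ is optimal for every $r\ge2$. We also prove that, at every finite size, the SNR is exactly a generalized Gamma convolution. This yields two-sided bounds on the Bit Error Rate in terms of three moments.

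**Index Terms:** Large random matrices, correlated channels, cumulants, Bit Error Rate (BER), generalized Gamma convolutions, Pick functions, Multiple-Input Multiple-Output (MIMO) systems.

## I. Introduction

The error rate and the outage probability of a Linear Minimum Mean-Square Error (LMMSE) receiver are governed by the law of its output SNR. In large systems this law is close to Gaussian [2], [3], but the Gaussian approximation predicts the BER poorly. Li, Paul, Narasimhan and Cioffi [4] therefore fitted a generalized Gamma law to three moments. Kammoun, Kharouf, Hachem and Najim [1] computed these moments asymptotically for receive-correlated channels, using the Gaussian tools of [5]. Their theorem requires proportional dimensions, bounded spectral norms, normalized traces bounded away from zero, and a fixed noise variance.

The closest later work is that of Moustakas and Kazakopoulos [6]. They write the Laplace transform of the SNR as an expected ratio of determinants and approximate it in the proportional regime. The deterministic cumulants used below are the derivatives of their leading term, so these quantities are implicit in [6]. The error bounds are our contribution.

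Exact laws for uncorrelated receive antennas are given in [7], [8]. Dimension-free deterministic equivalents with multiplicative errors were developed for ridge regression in [9], [10]. They allow non-Gaussian data, but concern resolvent functionals of low order, with identically distributed samples and constants that depend on the regularization.

We prove two results for the model of [1], with no restriction on the dimensions, correlations, powers or noise level.

The main one, Theorem 2, bounds the relative error on the cumulant of order $r$ by $Cr^2\varepsilon$. It contains the theorem of [1] and, in the regime of [1], extends it to all orders $r=o(\sqrt K)$. It also covers a fixed number of antennas, unbounded power imbalance and vanishing noise, provided that $\varepsilon$ is small. Examples show that the bound and the range of orders are both optimal up to constants.

The other, Theorem 1, identifies the SNR as a generalized Gamma convolution in the sense of Thorin and Bondesson [11]. This class has been proposed as a fading model [13], and is known to contain certain scale mixtures of Gamma laws [12]. Here, membership gives a finite-size guarantee for the Gamma-type BER approximations of [1], [4].

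The proofs use no concentration inequality. By counting sign changes, we enclose each cumulant between those of two simpler laws. These laws are produced by an implicit Euler scheme for the flow that produces the deterministic equivalent. We then show that the defect of the scheme is completely monotone, and bound it at each order.

*Paper organization.* Section II recalls the model. Section III gives the structure theorem and the BER bounds. Section IV states the main theorem, and Section V shows that it is sharp. The two theorems are proved in the appendices.

## II. System Model and SNR Expression

A base station with $N$ antennas detects user $0$ in the presence of $K$ interferers and of white noise with variance $\rho>0$. The channel matrix is $K^{-1/2}\boldsymbol\Psi^{1/2}\mathbf W\mathbf P^{1/2}$. Here $\boldsymbol\Psi\ge0$ is the receive correlation, $\mathbf P=\mathrm{diag}(p_0,\dots,p_K)$ with $p_0>0$, and $\mathbf W$ has i.i.d. standard complex Gaussian entries.

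Let $\mathbf D=\mathrm{diag}(d_i)$ contain the eigenvalues of $\boldsymbol\Psi$, and let $\widetilde{\mathbf D}=\mathrm{diag}(p_1,\dots,p_K)$. As in [1], the output SNR is
$$
\beta_K=\frac{p_0}{K}\,\mathbf z^*\mathbf D^{1/2}\Big(\frac1K\mathbf D^{1/2}\mathbf Z\widetilde{\mathbf D}\mathbf Z^*\mathbf D^{1/2}+\rho\mathbf I\Big)^{-1}\mathbf D^{1/2}\mathbf z ,
$$
where $\mathbf z$ and $\mathbf Z$ are independent and standard complex Gaussian. We exclude only the trivial cases $\mathbf D=0$ and $\widetilde{\mathbf D}=0$.

Null eigenvalues and null powers play no role. Let $n$ and $\tilde n$ be the ranks of $\mathbf D$ and $\widetilde{\mathbf D}$. For the nonzero entries set
$$
a_i=\frac{K\rho}{d_i},\qquad b_j=\frac1{p_j},\qquad a_1\le\dots\le a_n,\qquad b_1\le\dots\le b_{\tilde n}.
$$
With $\mathbf A=\mathrm{diag}(a_i)$ and independent standard Gaussian vectors $\mathbf z,\mathbf z_j\in\mathbb C^n$, we have
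$$
\beta:=\frac{\beta_K}{p_0}=\mathbf z^*\mathbf S^{-1}\mathbf z,\qquad \mathbf S=\mathbf A+\sum_{j}b_j^{-1}\mathbf z_j\mathbf z_j^* .
$$
Integrating over $\mathbf z$, as in [6], gives
$$
L(s):=\mathbb Ee^{-s\beta}=\mathbb E\,\frac{\det\mathbf S}{\det(\mathbf S+s\mathbf I)},\qquad s\in I:=(-a_1,\infty).
$$
We denote by $\kappa_r=(-1)^r(\log L)^{(r)}(0)$ the cumulants of $\beta$. Thus $\kappa_1,\kappa_2,\kappa_3$ are its mean, variance and third central moment.

## III. Law of the SNR and Bit Error Rate Bounds

### A. Generalized Gamma convolutions

A law on $[0,\infty)$ is a *generalized Gamma convolution* (GGC) without drift if its Laplace transform is $\exp\big(-\int\log(1+s/\lambda)\,U(d\lambda)\big)$ for a positive measure $U$. Such laws are limits of sums of independent Gamma variables.

**Theorem 1.** *For all $N,K,\boldsymbol\Psi,\mathbf P,\rho$, there is a positive measure $U$ on $[a_1,\infty)$, of total mass $n$, such that*
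$$
L(s)=\exp\Big(-\int\log(1+s/\lambda)\,U(d\lambda)\Big),\qquad s\in I.
$$
*In particular the SNR is infinitely divisible, and $\kappa_r=(r-1)!\int\lambda^{-r}U(d\lambda)>0$ for every $r\geq1$.*

The proof is given in Appendix II.

### B. BER bounds

The QPSK error rate considered in [1] is
$$
\mathrm{BER}=\frac1\pi\int_0^{\pi/2}L\Big(\frac{p_0}{2\sin^2\phi}\Big)\,d\phi ,
$$
so any bound on $L$ is a bound on the BER.

**Corollary 1.** *We have $\xi:=\kappa_1\kappa_3/\kappa_2^2-1\ge1$ and, for all $s\ge0$,*
$$
e^{-s(\kappa_1-2\kappa_2^2/\kappa_3)}\Big(1+\frac{\kappa_3s}{2\kappa_2}\Big)^{-4\kappa_2^3/\kappa_3^2}\le L(s)\le\Big(1+\frac{\kappa_2s}{\kappa_1}\Big)^{-\kappa_1^2/\kappa_2}. \tag{1}
$$
*The generalized Gamma law of [1], [4] with cumulants $\kappa_1,\kappa_2,\kappa_3$ satisfies the same two bounds.*

*Proof.* We use the classical Chebyshev–Markov argument [16]. Let $\theta=1/\lambda$, where $\lambda$ has law $U(d\lambda)/(\kappa_1\lambda)$. Then
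$$
\mathbb E\theta=\frac{\kappa_2}{\kappa_1},\qquad \mathbb E\theta^2=\frac{\kappa_3}{2\kappa_1},\qquad -\log L(s)=\kappa_1\mathbb E\psi(\theta),\quad \psi(\theta)=\int_0^s\frac{du}{1+u\theta}.
$$
The inequality $\mathbb E\theta^2\ge(\mathbb E\theta)^2$ gives $\xi\ge1$, and Jensen's inequality gives the upper bound.

Put $\theta_*=\kappa_3/(2\kappa_2)$. Since $\psi'''\le0$, the function $\psi$ lies below the quadratic that agrees with it at $0$ and is tangent to it at $\theta_*$. Hence $\mathbb E\psi(\theta)$ is at most its value under the law on $\{0,\theta_*\}$ having the same first two moments. This is the lower bound.

For the generalized Gamma law, the function $-L'/L$ becomes $\kappa_1(1+\xi s\kappa_2/\kappa_1)^{-1/\xi}$. When $\xi\ge1$ this is the Stieltjes transform of a positive measure, so the same argument applies. ∎

Thus the Gamma law with the exact mean and variance never underestimates the BER. The shifted Gamma law with the exact first three moments never overestimates it.

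## IV. Cumulants of All Orders

### A. Deterministic quantities

For $s\in I$, the system
$$
\mu(s)=\sum_i\frac1{a_i+s+\tilde\mu(s)},\qquad \tilde\mu(s)=\sum_j\frac1{b_j+\mu(s)} \tag{2}
$$
has a unique positive solution, which is analytic in $s$ (see [5] and Appendix I-C). Define
$$
c_r=(-1)^{r-1}\mu^{(r-1)}(0)>0,\qquad \bar x=\mu(0),\qquad \bar y=\tilde\mu(0),
$$
$$
g_k=\sum_i(a_i+\bar y)^{-k},\qquad \tilde g_k=\sum_j(b_j+\bar x)^{-k},\qquad \Delta=1-g_2\tilde g_2 .
$$
We have
$$
g_2\le\frac{\bar x}{a_1+\bar y},\qquad \tilde g_2\le\frac{\bar y}{b_1+\bar x},\qquad\text{hence}\qquad \Delta\ge\frac{b_1}{b_1+\bar x}>0. \tag{3}
$$
Differentiating (2) gives the $c_r$ one after another:
$$
c_1=\bar x,\qquad c_2=\frac{g_2}{\Delta},\qquad c_3=\frac{2(g_3-g_2^3\tilde g_3)}{\Delta^3},
$$
$$
c_4=\frac{6(g_4+g_2^4\tilde g_4)}{\Delta^4}+\frac{12(\tilde g_2g_3^2-2g_2^2g_3\tilde g_3+g_2^5\tilde g_3^2)}{\Delta^5}.
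$$
In the notation of [1], $\bar x=\delta/\rho$ and $\bar y=K\tilde\delta$, so that $c_1=\delta/\rho$, $c_2=\Omega_K^2/K$ and $c_3=\nu_K/K^2$.

The accuracy of these approximations is measured by
$$
\varepsilon=\frac1{\Delta\,(a_1+\bar y)(b_1+\bar x)} .
$$
In the notation of [1], $\varepsilon=\rho\,\|\mathbf{DT}\|\,\|\widetilde{\mathbf D}\widetilde{\mathbf T}\|\big/\big(K(\rho^2-\gamma\tilde\gamma)\big)$.

### B. Approximation of the cumulants

**Theorem 2.** *There are absolute constants $c,C>0$ such that the following hold for all $N,K,\boldsymbol\Psi,\mathbf P,\rho$ and all integers $r\ge1$.*

1. *If $\varepsilon<1/4$, then $\kappa_r\ge(1-4\varepsilon)^r\,c_r$.*
2. *If $r^2\varepsilon\le c$, then*
$$
\Big|\frac{\kappa_r}{c_r}-1\Big|\le C\,r^2\varepsilon .
$$

The proof is given in Appendix I. We have not optimized the constants.

**Remark 1.** By (3), whatever the value of $N$,
$$
\varepsilon\le\frac1{a_1b_1}=\frac{\|\mathbf D\|\,\|\widetilde{\mathbf D}\|}{K\rho}.
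$$
Moreover $c_r\le(r-1)!\,n\,a_1^{-r}$, because $\mu$ is the Stieltjes transform of a measure of mass $n$ on $[a_1,\infty)$. Under the assumptions of [1], it follows that for each fixed $r$,
$$
K^{r-1}c_r=\mathcal O(1),\qquad K^{r-1}(\kappa_r-c_r)=\mathcal O(1/K).
$$
The cases $r=1,2,3$ give the theorem of [1]. In addition, $\kappa_r/c_r\to1$ for all $r=o(\sqrt K)$.

**Remark 2.** Suppose that $\boldsymbol\Psi=\mathbf I$ and $N>K$. Then $a_1+\bar y=N/\bar x$ and $\Delta\ge1-K/N$, so $\varepsilon\le1/(N-K)$ for all powers and all $\rho$. Symmetrically, if the interferers have equal powers and $K>N$, then $\varepsilon\le1/(K-N)$ for every $\boldsymbol\Psi$ and all $\rho$.

## V. Exactly Solvable Examples

**Proposition 1.** *Let $N=1$, $\boldsymbol\Psi=1$, $\widetilde{\mathbf D}=\mathbf I_K$ and $K\ge3$. In the limit $\rho\to0$, we have $\varepsilon=1/(K-1)$ and*
$$
\frac{\kappa_r}{c_r}\ge1+\frac{r(r-1)}2\,\varepsilon\qquad(1\le r\le K-1).
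$$

*Proof.* As $\rho\to0$, the variable $\beta$ increases to the ratio of a standard exponential variable and an independent $\mathrm{Gamma}(K)$ variable. The limiting moments satisfy $(K-1-k)\,\mathbb E\beta^{k+1}=(k+1)\,\mathbb E\beta^k$ for $k\le K-2$. System (2) becomes $1/\mu=s+K/(1+\mu)$, with $\bar x=\varepsilon=1/(K-1)$ and $\Delta=1-1/K$.

Put $u_k=\kappa_{k+1}/k!$ and $v_k=c_{k+1}/k!$. The moment recursion says that $u(z)=\sum u_kz^k$ solves $(K-1)u=1+z(u+u^2+u')$ up to order $K-2$. The series $\sum v_kz^k$ solves the same equation without the term $u'$. Thus $u_0=v_0=\varepsilon$ and
$$
(K-1-k)u_k=u_{k-1}+\sum_{i+j=k-1}u_iu_j,\qquad (K-1)v_k=v_{k-1}+\sum_{i+j=k-1}v_iv_j .
$$
By induction, $\varrho_k:=u_k/v_k\ge1$. The sequence $(v_k)$ is log-convex, being a limit of moment sequences, so the last sum is at most $k\varepsilon v_{k-1}$. Therefore
$$
\varrho_k\ge\frac1{1-k\varepsilon}\cdot\frac{\varrho_{k-1}+k\varepsilon}{1+k\varepsilon}\ge\varrho_{k-1}+k\varepsilon .
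$$
Summing over $k\le r-1$ completes the proof. ∎

The order $r^2\varepsilon$ in Theorem 2 is therefore optimal for every $r\ge2$. Also, $r^2\varepsilon\to0$ is exactly the range in which $\kappa_r/c_r\to1$ uniformly over all channels. We make no optimality claim for $r=1$.

The rate $\varepsilon$ is attained with many antennas as well. Take $\boldsymbol\Psi=\mathbf I_N$, unit powers, $K\ge N+2$ and $\rho\to0$. Then $\beta$ tends to a ratio of independent $\mathrm{Gamma}(N)$ and $\mathrm{Gamma}(K-N+1)$ variables, and in the limit
$$
\varepsilon=\frac1{K-N},\qquad c_2=\frac{NK}{(K-N)^3},\qquad \kappa_2=\frac{c_2}{1-\varepsilon}.
$$

## Appendix I. Proof of Theorem 2

### A. Notations

Let $\eta,\eta_1,\eta_2,\dots$ be independent standard exponential variables. Set
$$
f(y)=\prod_i(a_i+y),\qquad G(x)=\prod_j(1+x/b_j),\qquad Y=\sum_j\eta_j/b_j,
$$
$$
\mathcal Z(s)=\mathbb E\frac1{f(s+Y)},\qquad \mathcal Z^+(s)=\mathbb E\,\mathcal Z(s+\eta/b_1).
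$$
Thus $\mathcal Z^+$ is obtained from $\mathcal Z$ by repeating $b_1$ in the list $(b_j)$. Put
$$
\sigma=\frac1{\Delta(a_1+\bar y)}=\varepsilon\,(b_1+\bar x).
$$
By (3),
$$
\sigma^2\tilde g_2\Delta\le\varepsilon. \tag{4}
$$

We write $[\varphi]_k$ for the coefficient of $z^k$ in $\varphi(s_0-z)$. The base point is $s_0=0$ unless otherwise stated. In particular,
$$
\kappa_r=r!\,[\log L]_r,\qquad c_r=(r-1)!\,[\mu]_{r-1}.
$$

### B. Mathematical tools

*1) Pick functions.* Let $\mathcal P$ be the class of real functions on $I$ that extend analytically to $\mathbb C\setminus(-\infty,-a_1]$ with nonnegative imaginary part on the upper half-plane $\mathbb C_+$. Let $\mathcal S$ be the class of positive functions $m$ such that $-m\in\mathcal P$ and $m(+\infty)=0$. We use the following standard facts [14, Chs. 6–7].

- The class $\mathcal P$ is a convex cone. It is closed under composition, when defined, and under pointwise limits. The derivatives then converge too.
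- Each $\varphi\in\mathcal P$ satisfies $\varphi'(s)=\alpha+\int_{[a_1,\infty)}(\lambda+s)^{-2}\nu(d\lambda)$, with $\alpha\ge0$ and $\nu\ge0$. Hence $\varphi$ is nondecreasing and concave, and $[\varphi]_k\le0$ for $k\ge1$.
- The class $\mathcal S$ consists of the Stieltjes transforms $\int U(d\lambda)/(\lambda+s)$ of nonzero positive measures on $[a_1,\infty)$. For $m\in\mathcal S$, the sequence $[m]_k$ is positive and log-convex. For $b>0$, both $1/(b+m)$ and $-\log(b+m)$ belong to $\mathcal P$.
- If $\varphi\in\mathcal P$ is positive, then $\varphi(v-a_1)/v$ is a Stieltjes function of $v>0$. In particular it is convex.

The second fact gives a composition rule.

**(C)** *If $y\in\mathcal P$ maps $I$ into $I$ and $r\ge1$, then $[\varphi\circ y]_r$ is a linear combination of $[\varphi]_1,\dots,[\varphi]_r$, taken at the base point $y(0)$. The weights are nonnegative and depend only on $y$.*

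*2) Comparison with two simpler laws.* The proof of the next proposition is postponed to Appendix II.

**Proposition 2.** *For every $r\ge1$, we have $\ r!\,[\log\mathcal Z^+]_r\le\kappa_r\le r!\,[\log\mathcal Z]_r$.*

*3) Adding one interferer.* Let $m=-\Lambda'\in\mathcal S$ and $b>0$. For $0<\tau\le1$, define
$$
\Lambda_\tau(s)=\tau\log\mathbb E\exp\big(\Lambda(s+\tau\eta/b)/\tau\big),\qquad m_\tau=-\Lambda_\tau',\qquad w_\tau=\frac1{b+m_\tau},
$$
$$
h_\tau=\partial_\tau\Lambda_\tau+\log(1+m_\tau/b).
$$

**Proposition 3.** *We have $m_\tau\in\mathcal S$, and $\Lambda_\tau\to\Lambda$ as $\tau\to0$. At every base point $s_0\in I$, all the coefficients $[h_\tau]_k$ are nonnegative. If moreover $r^2w_\tau'(s_0)\le1/2$, then $[h_\tau]_k\le2[w_\tau']_k$ for $1\le k\le r$.*

The first assertion is akin to Bondesson's closure results for tilted GGC densities [11]. We give a direct proof.

*Proof.* Differentiating
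$$
e^{\Lambda_\tau(s)/\tau}=\frac b\tau\int_s^\infty e^{(\Lambda(x)-b(x-s))/\tau}\,dx
$$
with respect to $s$ gives
$$
\Lambda_\tau=\Lambda+\tau\log(bw_\tau). \tag{5}
$$
This is an implicit Euler step for the equation $\partial_\tau\Lambda=-\log(1-\Lambda'/b)$.

Let $w=1/(b+m)$, and let $\Phi_u$ be its flow: $\partial_u\Phi_u=w(\Phi_u)$ and $\Phi_0(s)=s$. Then $\Phi_u\in\mathcal P$, because it is the limit of the $l$-fold iterates of $s\mapsto s+(u/l)w(s)$. Along the flow, $\Lambda(\Phi_u)-b\Phi_u$ has derivative $-1$. The substitution $x=\Phi_u(s)$ in the integral above therefore gives
$$
w_\tau(s)=\mathbb E\,w(\Phi_{\tau\eta}(s)). \tag{6}
$$
Hence $w_\tau\in\mathcal P$, $0<w_\tau<1/b$ and $w_\tau(+\infty)=1/b$. It follows that $m_\tau\in\mathcal S$. Equations (5) and (6) also show that $\Lambda_\tau\to\Lambda$.

By (5), $h_\tau=\tau\,\partial_\tau w_\tau/w_\tau$. By (6), this function is bounded as $s\to+\infty$. Since $\partial_\tau w_\tau=w_\tau^2(\partial_\tau\Lambda_\tau)'=w_\tau^2h_\tau'+w_\tau w_\tau'$, we obtain
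$$
h_\tau=\tau w_\tau h_\tau'+\tau w_\tau'. \tag{7}
$$
Integrating (7) along the flow $\widetilde\Phi_u$ of $w_\tau$ gives
$$
h_\tau=\int_0^\infty e^{-u/\tau}\,w_\tau'\circ\widetilde\Phi_u\,du .
$$
The function $w'_\tau$ is completely monotone and $\widetilde\Phi_u\in\mathcal P$. So $h_\tau$ is completely monotone, that is, $[h_\tau]_k\ge0$ at every base point.

Finally, let $\omega_l=-[w_\tau]_{l+1}$. Since $w_\tau$ is bounded and nonconstant, $(\omega_l)_{l\geq 0}$ is a positive moment sequence. Thus $\omega_i\omega_{k-i}\le\omega_0\omega_k$. Also $\omega_0=w_\tau'(s_0)$ and $[w_\tau']_k=(k+1)\omega_k$.

Take the coefficient of $z^k$ in (7) and discard the nonpositive term $-\tau w_\tau(s_0)(k+1)[h_\tau]_{k+1}$. This gives
$$
[h_\tau]_k\le(k+1)\omega_k+\sum_{i=1}^ki\,\omega_{k-i}\,[h_\tau]_i .
$$
Let $\Gamma=\max_{1\le k\le r}[h_\tau]_k/[w_\tau']_k$. Since $\sum_{i\le k}i(i+1)\le k^2(k+1)$, we get $\Gamma\le1+r^2\omega_0\Gamma$. Hence $\Gamma\le2$. ∎

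*4) A moment estimate.* The function $\mathcal Z(s)/\mathcal Z(0)$ is the Laplace transform of $X=\sum_i\zeta_i$, where $\zeta\in\mathbb R_+^n$ has density proportional to $e^{-\sum a_i\zeta_i}/G(\sum\zeta_i)$.

**Proposition 4.** *For every positive integer $R\le1/(2\varepsilon)$, we have $\mathbb E(b_1+X)^R\le\big(2(b_1+\bar x)\big)^R$.*

*Proof.* Let $v_i(x)=\big(a_i+\sum_j(b_j+x)^{-1}\big)^{-1}$. These are Pick functions, hence concave on $[0,\infty)$. They satisfy $v_i\le v_1$ and $0\le v_i'\le v_i/(b_1+x)$.

Fix $0\le l<R$ and put $\varphi(x)=(b_1+x)^l$. The derivative of the log-density with respect to $\zeta_i$ is $-1/v_i(X)$. Integrating by parts with the vector field $(\zeta_i\varphi(X)v_i(X))_i$ gives
$$
\mathbb E\Big[\varphi(X)\Big(X-\sum_iv_i(X)\Big)\Big]=\mathbb E\sum_i\zeta_i\,(\varphi v_i)'(X)\le(l+1)\,\mathbb E[\varphi(X)v_1(X)].
$$
At the point $\bar x$ we have
$$
\sum_iv_i=\bar x,\qquad \sum_iv_i'=1-\Delta,\qquad v_1=\sigma\Delta,\qquad v_1'\le\varepsilon\Delta .
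$$
Set $u=\mathbb E[\varphi(X)(X-\bar x)]/\mathbb E\varphi(X)$. If $u>0$, the tangent bounds at $\bar x$ give
$$
u\le(l+1)(\sigma+\varepsilon u)\le\tfrac12(b_1+\bar x)+\tfrac12u .
$$
So $u\le b_1+\bar x$ in all cases. This means that $\mathbb E(b_1+X)^{l+1}\le2(b_1+\bar x)\,\mathbb E(b_1+X)^l$, and the claim follows by induction. ∎

### C. End of proof of Theorem 2

**Step 1: interpolation.** Put $b(t)=b_j$ for $j-1<t\le j$, and $\Lambda_0=-\log f$. Define $\Lambda_t,m_t,w_t,h_t$ for $t\in(j-1,j]$ by applying Proposition 3 to $\Lambda_{j-1}$, with $b=b_j$ and $\tau=t-j+1$. Then $\Lambda_{\tilde n}=\log\mathcal Z$.

The interferers that remain at time $t$ are treated through their deterministic equivalent, in the manner of subordination in free probability [17]. Let
$$
F_t(y)=\int_t^{\tilde n}\frac{du}{b(u)+m_t(y)},\qquad y_t(s)=s+F_t(y_t(s)),\qquad M_t=m_t\circ y_t .
$$
The function $F_t\in\mathcal P$ is nonnegative, bounded and concave. So the equation for $y_t(s)$ has exactly one solution in $[s,\infty)$, and $F_t'<1$ at that solution. It is the increasing limit of the iteration $y\mapsto s+F_t(y)$ started at $y=s$.

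Consequently $y_t\in\mathcal P$ and $M_t\in\mathcal S$. These functions and their $s$-derivatives are continuous in $t$, and smooth between consecutive integers. At the endpoints, $M_0=\mu$ and $M_{\tilde n}=-\mathcal Z'/\mathcal Z$.

Consider
$$
H_t(s)=\Lambda_t(y_t)+(y_t-s)M_t-\int_t^{\tilde n}\log\Big(1+\frac{M_t}{b(u)}\Big)du .
$$
The right-hand side is stationary with respect to both $y_t$ and $M_t$. Hence $H_t'=-M_t$ and $\partial_tH_t=h_t\circ y_t$. By Proposition 3 and (C),
$$
\partial_t[M_t]_{r-1}=r\,[h_t\circ y_t]_r\ge0\qquad(r\ge1). \tag{8}
$$
In particular,
$$
c_r\le(r-1)!\,[M_t]_{r-1}\le r!\,[\log\mathcal Z]_r. \tag{9}
$$

**Step 2: lower bound.** We first show that the Taylor series of $\mu$ at $0$ has radius of convergence at least $1/(4\sigma)$.

Let $d=a_1+\bar y$ and $\chi(v)=F_0(v-a_1)/v$. The function $\chi$ is convex, with $\chi(d)=\bar y/d$ and $d\chi'(d)=1-\Delta-\bar y/d$. Hence $\chi(d/2)\ge3\bar y/(2d)-(1-\Delta)/2$. At the point $y_*=d/2-a_1$, this gives
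$$
y_*-F_0(y_*)\le-\frac{a_1}4-\frac{d\Delta}4<-\frac1{4\sigma}.
$$
The convex function $y-F_0(y)$ therefore has an increasing real-analytic inverse on $(-1/(4\sigma),\infty)$, with values in $I$. So $\mu$ continues analytically along this interval. Its coefficients $[\mu]_k$ are positive, and Pringsheim's theorem proves the claim.

For $0\le\theta\le1$, let $\mu_\theta\in\mathcal S$ solve (2) with the term $\theta/(b_1+\mu_\theta)$ added to the second equation. The stationarity argument of Step 1 gives
$$
\partial_\theta[\mu_\theta]_{r-1}=-r\,[\log(b_1+\mu_\theta)]_r .
$$
The coefficients of positive order of this logarithm are nonnegative. Exponentiating the series therefore shows that
$$
0\le[\log(b_1+\mu_\theta)]_r\le\frac{[\mu_\theta]_r}{b_1+\mu_\theta(0)}.
$$
Thus all coefficients of $\mu_\theta$ decrease with $\theta$, and the radius of convergence remains at least $1/(4\sigma)$. By log-convexity, $[\mu_\theta]_r\le4\sigma[\mu_\theta]_{r-1}$.

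For $r=1$ we obtain $\partial_\theta\mu_\theta(0)\ge-4\sigma$, so $b_1+\mu_\theta(0)\ge(b_1+\bar x)(1-4\varepsilon\theta)$. For general $r$, it follows that
$$
\partial_\theta\log[\mu_\theta]_{r-1}\ge-\frac{4r\varepsilon}{1-4\varepsilon\theta}.
$$
Now use Proposition 2, and apply (9) to the list in which $b_1$ is repeated:
$$
\kappa_r\ge r!\,[\log\mathcal Z^+]_r\ge(r-1)!\,[\mu_1]_{r-1}\ge(1-4\varepsilon)^rc_r .
$$
This proves item 1, and the lower bound in item 2.

**Step 3: a priori bounds.** Assume from now on that $r^2\varepsilon\le c$, where $c\le1/22$ is a sufficiently small absolute constant. We claim that, for all $t$,
$$
\frac{[M_t]_{k+1}}{[M_t]_k}\le11\sigma\quad(0\le k\le r),\qquad b+\bar x\le b+M_t(0)\le2(b+\bar x)\quad(b\ge b_1). \tag{10}
$$
The second assertion follows from $\bar x\le M_t(0)\le\mathbb EX$ and Proposition 4 with $R=1$.

For the first assertion, take $R=\lfloor1/(2\varepsilon)\rfloor$. All cumulants of $X$ are positive, so its $R$-th cumulant is at most $\mathbb EX^R$. By (9) and Proposition 4,
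$$
[M_t]_{R-1}\le\frac{(2\sigma/\varepsilon)^R}{(R-1)!}.
$$

We also need a lower bound on the coefficients. If $\Delta\ge1/2$, then $c_2=g_2/\Delta\ge\sigma^2\Delta\ge\sigma^2/2$. If $\Delta<1/2$, then (4) gives $c_2=(1-\Delta)/(\tilde g_2\Delta)\ge\sigma^2/(2\varepsilon)$. In both cases $[\mu]_1\ge\sigma^2/2$. Since $[\mu]_0\le\sigma/\varepsilon$, log-convexity gives
$$
[M_t]_k\ge[\mu]_k\ge\sigma^{k+1}(\varepsilon/2)^k\qquad(k\ge1).
$$
Using log-convexity once more, we obtain for $1\le k\le r$
$$
\frac{[M_t]_{k+1}}{[M_t]_k}\le\Big(\frac{[M_t]_{R-1}}{[M_t]_k}\Big)^{\frac1{R-1-k}}\le\sigma\Big(\frac{(2/\varepsilon)^{R+k}}{(R-1)!}\Big)^{\frac1{R-1-k}} .
$$
By Stirling's formula, the last factor tends to $4e<11$ as $\varepsilon\to0$, uniformly in $k\le\varepsilon^{-1/2}$. The ratio for $k=0$ is at most the ratio for $k=1$. This proves (10).

**Step 4: upper bound.** Fix a noninteger $t$, write $M=M_t$, and set
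$$
V^b=\Big(\frac1{b+M}\Big)',\qquad V=V^{b(t)},\qquad J=y_t'=1+\int_t^{\tilde n}V^{b(u)}\,du,\qquad Q=w_t'\circ y_t .
$$
All these functions have nonnegative coefficients, and $QJ=V$. By (10),
$$
w_t'(y_t(0))=[Q]_0\le[V]_0=\frac{[M]_1}{(b(t)+M(0))^2}\le11\varepsilon .
$$
So the last assertion of Proposition 3 applies at the base point $y_t(0)$. Together with (C), it gives
$$
[h_t\circ y_t]_r\le2[Q]_r. \tag{11}
$$

To bound $[Q]_r$, put $q=1/(b+M(0))$ and
$$
B(z)=M(-z)-M(0),\qquad B_q=\frac{B}{1+qB}.
$$
Then $1/(b+M)=q-q^2B_q$. Hence $B_q$ has nonnegative coefficients, and $V^b=q^2\partial_zB_q$. Since $\partial_qB_q=-B_q^2$, the coefficients of $B_q$ decrease with $q$. Two consequences follow:
$$
[V^b]_r\le(r+1)q^2[M]_{r+1},\qquad\text{and}\qquad b\mapsto\frac{[V^b]_r}{[V^b]_0}\ \text{ is nondecreasing}.
$$
The $b_j$ are listed in increasing order, so the second property gives
$$
[J]_r\ge([J]_0-1)\,\frac{[V]_r}{[V]_0}.
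$$
Insert this inequality and $[Q]_0=[V]_0/[J]_0$ into $[V]_r\ge[Q]_r[J]_0+[Q]_0[J]_r$. We obtain
$$
[Q]_r\le\frac{[V]_r}{[J]_0^2}\le\frac{(r+1)\,[M]_{r+1}}{(b(t)+\bar x)^2\,[J]_0^2}. \tag{12}
$$

Let $v(t)=\int_t^{\tilde n}(b(u)+\bar x)^{-2}du$, so that $v(0)=\tilde g_2$. By (9) and (10), $[J]_0\ge1+c_2v(t)/4$. Combining (8), (10), (11) and (12) gives
$$
\partial_t\log[M_t]_{r-1}\le242\,r(r+1)\,\sigma^2\,\frac{-v'(t)}{(1+c_2v(t)/4)^2}.
$$
Because $1+c_2\tilde g_2=1/\Delta$, the integral of the last fraction over $[0,\tilde n]$ equals
$$
\frac{\tilde g_2}{1+c_2\tilde g_2/4}\le4\tilde g_2\Delta .
$$
Proposition 2 and (4) now yield
$$
\log\frac{\kappa_r}{c_r}\le\log\frac{[M_{\tilde n}]_{r-1}}{[M_0]_{r-1}}\le968\,r(r+1)\,\varepsilon .
$$
Since $r^2\varepsilon\le c$, this proves item 2 and completes the proof of Theorem 2. ∎

## Appendix II. Proofs of Proposition 2 and Theorem 1

We assume that $a_1<\dots<a_n$, and set $a_{n+1}=+\infty$. The general case follows by perturbing $a_2,\dots,a_n$ upwards. Indeed, $L$, $\mathcal Z$, $\mathcal Z^+$ and their derivatives are continuous in the $a_i$, and $\mathcal P$ is closed under limits.

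### A. An exact expression for $L$

For a Hermitian matrix $\mathbf B\ge\mathbf A$ and $-a_1<u<s$, define
$$
W_{\mathbf B}(u,s)=\frac{\det(\mathbf B+u\mathbf I)}{(s-u)\det(\mathbf B+s\mathbf I)}.
$$
We claim that, for $p>0$,
$$
\mathbb E\,W_{\mathbf B+p\mathbf z\mathbf z^*}(u,s)=(1+p\,\partial_u)\,\mathbb E\,W_{\mathbf B}(u,s+p\eta). \tag{13}
$$
Let $\lambda_i$ be the eigenvalues of $\mathbf B$. Put $f_{\mathbf B}(y)=\prod_i(\lambda_i+y)$ and $\phi=f_{\mathbf B}'/f_{\mathbf B}$. Multiplied by $s-u$, the left-hand side of (13) equals
$$
\frac{f_{\mathbf B}(u)}{f_{\mathbf B}(s)}\,\mathbb E\,\frac{1+p\sum_i\eta_i/(\lambda_i+u)}{1+p\sum_i\eta_i/(\lambda_i+s)}
=\int_0^\infty e^{-v}\frac{f_{\mathbf B}(u)}{f_{\mathbf B}(y)}\Big[1+p\sum_i\frac{\lambda_i+s}{(\lambda_i+u)(\lambda_i+y)}\Big]dv ,
$$
where $y=s+pv$. Here we have used $1/x=\int_0^\infty e^{-vx}dv$. The bracket equals
$$
\frac{s-u}{y-u}\big(1+p\phi(u)\big)+\frac{y-s}{y-u}\big(1+p\phi(y)\big).
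$$
Integrating by parts in $v$ replaces the second term with $p(s-u)/(y-u)^2$. This proves (13).

Applying (13) to each interferer in turn gives, for $s>0$,
$$
\frac{L(s)}s=G(\partial_u)\,\mathbb E\,\frac{f(u)}{f(s+Y)(s+Y-u)}\bigg|_{u=0}.
$$
Let $\ell_i$ be the Lagrange basis polynomials for the nodes $-a_1,\dots,-a_n$. Then
$$
\frac{f(u)}{f(y)(y-u)}=\frac1{y-u}-\sum_i\frac{\ell_i(u)}{y+a_i}.
$$
Moreover, $(1+p\partial_u)\,\mathbb E(s+p\eta-u)^{-1}=(s-u)^{-1}$. It follows that
$$
\frac{L(s)}s=\frac1s-\sum_i\alpha_i\,\mathbb E\frac1{s+a_i+Y},\qquad \alpha_i=(G(\partial)\ell_i)(0),\qquad \sum_i\alpha_i=1. \tag{14}
$$
This is a correlated counterpart of the formula of Gao, Smith and Clark [7]. All the coefficients of $\ell_i$ have sign $(-1)^{i-1}$, and therefore so does $\alpha_i$.

Write $\mathcal C\nu(s)=\int\nu(d\lambda)/(\lambda+s)$, and let $\pi_Y$ be the law of $Y$. By (14),
$$
L(s)=\sum_i\alpha_i\,\mathbb E\frac{a_i+Y}{s+a_i+Y}.
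$$
We also have the size-bias identity $\mathbb E[Y\varphi(Y)]=\sum_j\int_0^\infty e^{-b_jv}\,\mathbb E\varphi(Y+v)\,dv$. Hence $L=\mathcal C(\nu*\pi_Y)$, where $\nu$ has the atoms $a_i\alpha_i$ at the points $a_i$ and, on $(a_k,a_{k+1})$, the density
$$
\sum_j\alpha_{kj}e^{-b_j\lambda},\qquad \alpha_{kj}=\sum_{i\le k}\alpha_ie^{b_ja_i}.
$$

We next show that
$$
(-1)^{k-1}\alpha_{kj}>0. \tag{15}
$$
The argument is the one behind the Markov–Stieltjes inequalities [16]. Let $P=\sum_{i\le k}e^{b_ja_i}\ell_i$. The function $e^{b_ju}P(u)$ equals $1$ at $-a_1,\dots,-a_k$. It vanishes at the other nodes and at $-\infty$.

By Rolle's theorem, the nonzero polynomial $P_1=P+P'/b_j$ has $k-1$ zeros in $(-a_k,-a_1)$ and $n-k$ zeros in $(-\infty,-a_{k+1})$. Its degree is at most $n-1$, so these zeros are simple and there are no others.

On $(-a_{k+1},-a_k)$ the function $e^{b_ju}P(u)$ rises from $0$ to $1$, so $P_1>0$ there. Hence $P_1(0)$ has sign $(-1)^{k-1}$. As all zeros of $P_1$ are negative, all its coefficients have this sign. Since
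$$
\alpha_{kj}=\Big(\prod_{l\ne j}(1+\partial/b_l)\,P_1\Big)(0),
$$
inequality (15) follows.

### B. Sign changes

A real measure has *at most $l$ sign changes* if $\mathbb R$ can be split into $l+1$ intervals, possibly reduced to points, on each of which the measure has constant sign.

Convolution with an exponential law preserves this property. This is the classical variation-diminishing property [15]. Indeed, if $\int_{(-\infty,\lambda]}e^{bu}\,\omega(du)$ takes alternating signs at $l+2$ points, then $e^{bu}\omega(du)$ gives alternating masses to $l+2$ consecutive intervals. Consequently, convolution with $\pi_Y$ also preserves the property.

**Lemma 1.** *Let $\omega$ be a real measure on $[0,\infty)$, with finite absolute moments and infinite support. Suppose that $\omega$ has at most $l$ sign changes and that $\mathcal C\omega(s)=\mathcal O(s^{-l})$ as $s\to+\infty$. Then $\mathcal C\omega$ has no zero in $\mathbb C_+$.*

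*Proof.* The decay condition implies that $\omega$ annihilates all polynomials of degree at most $l-2$. Choose a real polynomial $q\not\equiv0$, of degree at most $l$, such that $q\omega\ge0$.

Suppose that $\mathcal C\omega(s)=0$ for some $s\in\mathbb C_+$. Then $\mathcal C\omega(\bar s)=0$ as well. The partial fraction expansion of $q(\lambda)/|\lambda+s|^2$ gives
$$
\int\frac{q(\lambda)}{|\lambda+s|^2}\,\omega(d\lambda)=0 .
$$
So $\omega$ is carried by the zeros of $q$, which is a contradiction. ∎

### C. Proof of Proposition 2

We have $\mathcal Z=\mathcal C(\nu_0*\pi_Y)$, where $\nu_0=\sum_i\delta_{a_i}/f'(-a_i)$. Similarly $\mathcal Z^+=\mathcal C(\nu_+*\pi_Y)$, where $\nu_+$ has no atoms and its density on each interval $(a_k,a_{k+1})$ is a constant multiple of $e^{-b_1\lambda}$. Neither $\mathcal Z$ nor $\mathcal Z^+$ vanishes in $\mathbb C_+$, because Proposition 3 shows that their logarithms are analytic there.

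Fix $x\in\mathbb R$. We check that $\nu-x\nu_0$ and $\nu-x\nu_+$ each have at most $n$ sign changes.

- By (15), the measure $\nu-x\nu_0$ has sign $(-1)^{k-1}$ on $(a_k,a_{k+1})$. Each atom at $a_k$ with $k\ge2$ can be attached to the adjacent interval of the same sign. The atom at $a_1$ adds at most one change.
- The atom of $\nu-x\nu_+$ at $a_k$ has sign $(-1)^{k-1}$. On $(a_k,a_{k+1})$, its density multiplied by $(-1)^{k-1}e^{b_1\lambda}$ is nonincreasing, by (15) and because $b_1\le b_j$. So on $[a_k,a_{k+1})$ the sign starts as $(-1)^{k-1}$ and switches at most once, to the sign of the next atom.

Next, as $s\to+\infty$, direct expansion gives
$$
\frac{L(s)}{\mathcal Z(s)}=\mathbb E\det\mathbf S\,\Big(1-\frac\vartheta s+o(s^{-1})\Big),\qquad \frac{\mathcal Z^+(s)}{L(s)}=\frac1{\mathbb E\det\mathbf S}\Big(1-\frac{n/b_1-\vartheta}s+o(s^{-1})\Big),
$$
where
$$
\vartheta=\frac{\mathbb E[\det\mathbf S\,\mathrm{Tr}\,\mathbf S]}{\mathbb E\det\mathbf S}-\mathbb E\,\mathrm{Tr}\,\mathbf S .
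$$
Differentiating with respect to the variance of $\mathbf z_j$ shows that
$$
\mathbb E\big[(\|\mathbf z_j\|^2-n)\det\mathbf S\big]=\mathbb E\big[b_j^{-1}\mathbf z_j^*\mathbf S^{-1}\mathbf z_j\det\mathbf S\big].
$$
Thus $\vartheta$ is the mean of $\sum_jb_j^{-2}\mathbf z_j^*\mathbf S^{-1}\mathbf z_j$ under the law tilted by $\det\mathbf S$. Since
$$
0<\sum_jb_j^{-1}\mathbf z_j^*\mathbf S^{-1}\mathbf z_j=n-\mathrm{Tr}\,\mathbf A\mathbf S^{-1}<n
$$
almost surely, we have $0<\vartheta<n/b_1$.

In particular, neither ratio is constant. The functions $L-x\mathcal Z$ and $L-x\mathcal Z^+$ are therefore transforms of nonzero absolutely continuous measures, and both are $\mathcal O(s^{-n})$. By Lemma 1, they have no zero in $\mathbb C_+$, whatever the real number $x$.

Hence $L/\mathcal Z$ and $\mathcal Z^+/L$ take no real value in $\mathbb C_+$, so their imaginary parts have constant sign there. The expansions above show that neither ratio is decreasing on $I$, so this sign is positive.

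Both ratios are thus positive elements of $\mathcal P$, and their logarithms belong to $\mathcal P$. The coefficients of order $r\ge1$ of these logarithms are nonpositive, which is the assertion of Proposition 2. ∎

### D. Proof of Theorem 1

Let $E(s)=L(s)/s$. Take $\tau>0$ smaller than $a_1$ and than all the gaps $a_{i+1}-a_i$. By (14), for real $x$ the function $E(s+\tau)-xE(s)$ is the transform of
$$
\omega=-x\delta_0+\delta_\tau+\pi_Y*\sum_i\alpha_i\big(x\delta_{a_i}-\delta_{a_i+\tau}\big).
$$

If $x>0$, the atoms in the sum have signs $(+,-),(-,+),(+,-),\dots$, which gives $n$ changes. The convolution vanishes to the left of $a_1$ and is positive just to the right of $a_1$. So $\omega$ has at most $n+1$ sign changes.

If $x\le0$, the sum has at most $n-1$ sign changes, and $\omega$ has at most $n$.

In both cases $\mathcal C\omega=\mathcal O(s^{-n-1})$, so Lemma 1 applies. Taking $x=0$ shows that $E$ has no zero in $\mathbb C_+$. Taking general $x$ shows that $E(s+\tau)/E(s)$ is never real there.

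Near $s=0$ this ratio is asymptotic to $sE(\tau)$, so its imaginary part is positive throughout $\mathbb C_+$. Letting $\tau\to0$ gives $\mathrm{Im}(E'/E)\ge0$.

The function $-E'/E=1/s-L'/L$ is positive on $(0,\infty)$ and tends to $0$ at infinity. It is therefore the Stieltjes transform of a positive measure on $[0,\infty)$. Since $L'/L$ is real and analytic on $I$, this measure has the form $\delta_0+U$, with $U$ carried by $[a_1,\infty)$.

Integrating from $0$ to $s$ gives the stated representation of $L$. Finally, $L(s)\sim s^{-n}\,\mathbb E\det\mathbf S$ as $s\to+\infty$, so $U$ has mass $n$. ∎
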